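\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A short construction of non-normal solutions]{A short construction of non-normal solutions\\ of linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short self-contained proof is given for Gr\"ohn's theorem that every infinite
uniformly separated sequence in the unit disc is the zero-sequence of a non-normal
solution of $f''+Af=0$, for some analytic $A$ with $(1-|z|^2)^2|A(z)|$ bounded.
Harnack's inequality and Brouwer's fixed point theorem replace the appeal to
Carleson's interpolation theorem, and BMOA is not needed.
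The solution belongs to $H^p$ for all $0<p<\infty$.
\end{abstract}

\maketitle


\section{Introduction}

This note is about prescribing the zeros of a solution of
\begin{equation} \label{eq:de}
f''+Af=0
\end{equation}
in the unit disc $\D$. We require $A\in H^\infty_2$, that is, $A$ is analytic in $\D$ and
\begin{equation*}
\nm{A}_{H^\infty_2}=\sup_{z\in\D}\,(1-|z|^2)^2|A(z)|<\infty.
\end{equation*}
By a theorem of Gr\"ohn \cite[Theorem~3]{G1}, every infinite uniformly separated sequence
is the zero-sequence of a non-normal solution of such an equation, and this solution can be
taken from the Hardy space $H^p$ for small $p>0$. His proof depends on
\begin{itemize}
\item[\rm (a)] Carleson's interpolation theorem \cite{C};
\item[\rm (b)] the theorem of Cima and Schober \cite[Theorem~1]{CS} on exponentials of
BMOA functions;
\item[\rm (c)] an estimate for the coefficient, taken from \cite[pp.~359--360]{GH}.
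\end{itemize}
A later construction of non-normal solutions \cite[Section~3]{G2} uses Seip's interpolation
theorem and Makarov's law of the iterated logarithm, and it creates additional zeros.

We prove the theorem, now for all $0<p<\infty$, without assuming any of these results.
The only tools beyond elementary function theory are Harnack's inequality and Brouwer's
fixed point theorem. The former gives the estimate \eqref{eq:key} below, which has two indices.
Its product over one index does the work of~(c). Its product over the other reduces (a) to a
fixed point of an explicit self-map of a polydisc. Step (b) disappears, because our
solution is a bounded function times a logarithm.

The form of the solution comes from earlier work. The correction of a Blaschke product $B$ by an
exponential factor is used in \cite{GH}, and as $Be^{Bh}$ with bounded~$h$ in \cite{G1,G2}.
The solution in \cite{G1} is $Be^{Bh}/(\xi-z)$, where $\xi$ is an accumulation point of the
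zeros; we put a logarithm in place of the pole. The idea of interpolating by a Blaschke product with
displaced zeros is due to Earl~\cite{E}.


\section{Uniform separation}

For $a\in\D$, the involution $\varphi_a(z)=(a-z)/(1-\overline{a}z)$ exchanges $0$ and $a$, and
preserves the pseudo-hyperbolic distance $\varrho_p(z,w)=|\varphi_z(w)|$.
Throughout, $\{\zeta_n\}_{n=1}^\infty\subset\D$ is uniformly separated, which means that
\begin{equation} \label{eq:sep}
\prod_{k\neq n}\varrho_p(\zeta_k,\zeta_n)\geq\delta, \quad n\in\N,
\end{equation}
for some $0<\delta<1$. It is then a Blaschke sequence of distinct points, and its Blaschke
product $B$ satisfies
\begin{equation} \label{eq:B}
|B(z)|=\prod_{n=1}^\infty\varrho_p(z,\zeta_n)
\qquad\text{and}\qquad
(1-|\zeta_n|^2)|B'(\zeta_n)|\geq\delta,
\end{equation}
the latter being a restatement of \eqref{eq:sep}. We write $\varepsilon=\delta^4/2$.

Harnack's inequality says that a positive harmonic function $U$ in the disc $|t|<\delta$
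satisfies $U(t)\leq 3U(0)$ for $|t|\leq\delta/2$. If $k\neq n$, then
$|\varphi_{\zeta_k}(\zeta_n)|\geq\delta$ by \eqref{eq:sep}, and so we may take
$U(t)=-\log\varrho_p(t,\varphi_{\zeta_k}(\zeta_n))$. The outcome is
\begin{equation} \label{eq:key}
\varrho_p\big(\varphi_{\zeta_k}(t),\zeta_n\big)
=\varrho_p\big(t,\varphi_{\zeta_k}(\zeta_n)\big)
\geq\varrho_p(\zeta_k,\zeta_n)^3,
\quad |t|\leq\delta/2,\quad k\neq n.
\end{equation}

The first consequence of \eqref{eq:key} is that we may divide by $B$ in $H^\infty_2$. This is known:
the lower bound for $|B|$ is classical \cite[Chapter~X, Section~1]{Ga}, and the maximum
principle is applied on small discs in the same way in \cite[Section~4]{G3}.

\begin{lemma} \label{lemma:division}
If $A$ is analytic in $\D$ and $AB\in H^\infty_2$, then $A\in H^\infty_2$.
\end{lemma}

\begin{proof}
Let $\Delta_k=\{\varphi_{\zeta_k}(t):|t|<\delta/2\}$. By multiplying \eqref{eq:key} over $n\neq k$,
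we get $|B|\geq(\delta/2)\,\delta^3=\varepsilon$ on $\partial\Delta_k$. The product $B_N$ of the first $N$
factors of $B$ satisfies $|B_N|\geq|B|$ in $\D$ and $|B_N|=1$ on $\partial\D$. Hence the maximum
principle for $1/B_N$ gives $|B_N|\geq\varepsilon$ in $\D\setminus\bigcup_{k\leq N}\Delta_k$.
Letting $N\to\infty$, we see that $|B|\geq\varepsilon$ in $\D\setminus\bigcup_k\Delta_k$.
On this set, and on every $\partial\Delta_k$, we therefore have
\begin{equation*}
(1-|z|^2)^2|A(z)|\leq C, \qquad C=\nm{AB}_{H^\infty_2}/\varepsilon.
\end{equation*}
For $z=\varphi_{\zeta_k}(t)$ in the closure of $\Delta_k$, the ratio
$(1-|z|^2)/(1-|\zeta_k|^2)=(1-|t|^2)/|1-\overline{\zeta}_kt|^2$ lies between $1/3$ and $3$.
Thus $(1-|z|^2)^2|A(z)|\leq 81\,C$ in $\Delta_k$, by the maximum principle for $A$.
\end{proof}


\section{Non-normality of solutions}

An analytic function $f$ in $\D$ is called normal when $(1-|z|^2)f^{\#}(z)$ is bounded, with
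$f^{\#}=|f'|/(1+|f|^2)$. It belongs to $H^p$ when the integrals
$\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta$ are bounded for $0<r<1$.

\begin{theorem} \label{thm:main}
To each infinite uniformly separated sequence $\{\zeta_n\}_{n=1}^\infty\subset\D$ there
correspond a coefficient $A\in H^\infty_2$ and a solution $f$ of \eqref{eq:de} such that
\begin{enumerate}
\item[\rm (i)] $f$ has a simple zero at each $\zeta_n$, and no other zeros;
\item[\rm (ii)] $f\in H^p$ for all $0<p<\infty$;
\item[\rm (iii)] $f$ is not normal.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~3]{G1} without the restriction to small $p$. The value $p=\infty$
cannot be included, since bounded analytic functions are normal by the Schwarz--Pick lemma.

Before proving Theorem~\ref{thm:main}, we draw the second consequence of \eqref{eq:key}.
The statement is Carleson's \cite{C}. We use Brouwer's theorem in the form that every continuous map of
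a closed polydisc in $\C^N$ into itself has a fixed point.

\begin{lemma} \label{lemma:interpolation}
For every bounded sequence $\{\nu_n\}_{n=1}^\infty\subset\C$, there is a bounded analytic
function $h$ in $\D$ such that $h(\zeta_n)=\nu_n$ for all $n\in\N$.
\end{lemma}

\begin{proof}
After scaling, $|\nu_n|\leq\varepsilon$ for all $n$. Fix $N\in\N$. For $t$ in the polydisc
$K=\{t\in\C^N:\max_k|t_k|\leq\delta/2\}$, consider the finite Blaschke product
\begin{equation*}
h_t(z)=\prod_{k=1}^N\varphi_{t_k}\big(\varphi_{\zeta_k}(z)\big), \quad z\in\D.
\end{equation*}
At $z=\zeta_n$, $n\leq N$, the $n$th factor equals $t_n$. Hence $h_t(\zeta_n)=t_nP_n(t)$, where
$P_n(t)$ is the product of the other factors at $\zeta_n$. By multiplying \eqref{eq:key} over $k\neq n$,
we get $|P_n(t)|\geq\delta^3$. Since $\varepsilon/\delta^3=\delta/2$, the continuous map
\begin{equation*}
t\mapsto\left(\frac{\nu_1}{P_1(t)},\dotsc,\frac{\nu_N}{P_N(t)}\right)
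\end{equation*}
sends $K$ into itself. If $t$ is a fixed point, then $h_t(\zeta_n)=\nu_n$ for $n\leq N$.
The functions obtained for $N=1,2,\dotsc$ are bounded by one. By Montel's theorem a subsequence
converges locally uniformly, and its limit is the required $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\xi\in\partial\D$ at which the points $\zeta_n$ accumulate, and set
\begin{equation*}
u(z)=\log\frac{6}{1-\overline{\xi}z}, \quad z\in\D,
\end{equation*}
with the principal branch. Then $|u|\geq\operatorname{Re}u>\log 3>1$, while $u'(z)=1/(\xi-z)$ and
$u''(z)=1/(\xi-z)^2$. For every bounded analytic $v$ in $\D$, Cauchy's estimates
$|v^{(j)}(z)|\leq j!\,\nm{v}_\infty(1-|z|)^{-j}$ give
\begin{equation} \label{eq:cauchy}
\left|\frac{(uv)''}{u}\right|\leq|v''|+2|u'||v'|+|u''||v|
\leq\frac{5\,\nm{v}_\infty}{(1-|z|)^2}\leq\frac{20\,\nm{v}_\infty}{(1-|z|^2)^2}.
\end{equation}
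By \eqref{eq:B}, and \eqref{eq:cauchy} for $v=B$, the numbers
\begin{equation*}
\nu_n=-\frac{(uB)''(\zeta_n)}{2\,u(\zeta_n)B'(\zeta_n)^2}, \quad n\in\N,
\end{equation*}
satisfy $|\nu_n|\leq 10/\delta^2$. Take $h$ from Lemma~\ref{lemma:interpolation},
write $M=\nm{h}_\infty$, and put
\begin{equation*}
f=uBe^{Bh}, \qquad A=-f''/f.
\end{equation*}
Then (i) holds. Since $f=uB+uhB^2+O\big((z-\zeta_n)^3\big)$ near $\zeta_n$, we have
\begin{equation*}
f''(\zeta_n)=(uB)''(\zeta_n)+2\,u(\zeta_n)\,\nu_n\,B'(\zeta_n)^2=0.
\end{equation*}
So $A$ is analytic in $\D$, and $f$ solves \eqref{eq:de}. By \eqref{eq:cauchy} for $v=Be^{Bh}$,
\begin{equation*}
|AB|=\big|e^{-Bh}\big|\left|\frac{f''}{u}\right|\leq\frac{20\,e^{2M}}{(1-|z|^2)^2},
\end{equation*}
and Lemma~\ref{lemma:division} yields $A\in H^\infty_2$.

Let $0<p<\infty$. As $u$ grows only logarithmically, there is a constant $C_p$ such that
\begin{equation*}
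|f(z)|^p\leq e^{pM}|u(z)|^p\leq\frac{C_p}{|\xi-z|^{1/2}}\leq\frac{C_p}{|\sin\theta|^{1/2}},
\quad z=\xi re^{i\theta}\in\D.
\end{equation*}
The right-hand side is integrable in $\theta$, which proves (ii). Finally, $f(\zeta_n)=0$ and
$f'(\zeta_n)=u(\zeta_n)B'(\zeta_n)$, so \eqref{eq:B} implies
\begin{equation*}
(1-|\zeta_n|^2)f^{\#}(\zeta_n)\geq\delta\,|u(\zeta_n)|\geq\delta\log\frac{6}{|\xi-\zeta_n|},
\quad n\in\N.
\end{equation*}
This is unbounded by the choice of $\xi$, which proves (iii).
\end{proof}

\begin{remark}
The usual proofs of Lemma~\ref{lemma:interpolation} go through duality and an embedding inequality
for Hardy spaces \cite{C,SS}, Jones's interpolation formula \cite{J}, or Earl's construction
\cite{E}, for which see also \cite[Chapter~VII, Section~5]{Ga}. The proof above is a
variant of Earl's, which we have not found in this form in the literature. Its brevity comes
from the fact that \eqref{eq:key} loses only a fixed power in each factor, so that
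\eqref{eq:sep} applies directly. The price is a crude interpolation constant, $2/\delta^4$,
which is harmless for Theorem~\ref{thm:main}.
\end{remark}


\end{document}
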